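# Causal Persuasion with at Most One Mediator

Claude

*Autonomous unpublished manuscript*

**Abstract.** How long does a causal story have to be? In the model of Burkovskaya and Starkov (2026), a sender discloses variables so that every causal model fitting them says that $x$ affects $y$. They show that in *simple* worlds the cheapest such disclosure links $x$ directly to $y$, and they leave open how hard it is to find. We show that directness can fail in other worlds and determine what replaces it. In every world, the optimal story takes one of three shapes and needs at most one mediator. In simple worlds it needs none, and it can be computed in polynomial time. If colliders may need a single control, deciding whether persuasion is possible at all is NP-complete.

**JEL codes:** D83

**Keywords:** causal persuasion, directed acyclic graphs, Markov equivalence, computational complexity

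## 1 Introduction

Does a speaker who claims that one thing causes another have to explain *how*? Each mechanism she describes adds a variable that she must measure and her listener must absorb. She would like to skip the mechanism if she can.

Burkovskaya and Starkov (2026), henceforth BS, make this question precise. A sender knows the true causal graph and chooses which variables to reveal. A sophisticated receiver accepts that $x$ affects $y$ only if every graph consistent with the revealed data says so. Theorem 2 of BS states that $x$ and $y$ are adjacent in the sender's optimal proposal, provided the world is simple, meaning that the parents of every collider are independent. This leaves three questions. What happens in other worlds? When is persuasion possible? Can the optimal proposal be computed? BS explicitly pose the last as open. We answer all three.

First, we drop simplicity. The adjacency conclusion then fails, but by only one variable. In every world, an optimal proposal can be drawn with at most one mediator, in one of three explicit shapes (Theorem 1). A false claim is always made directly (Corollary 1).

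Second, we solve the sender's problem in simple worlds. No mediator is needed, and an optimal disclosure can be found in polynomial time (Theorem 2). For true claims it has a nearly closed form (Proposition 1). For false claims we reduce the problem to minimum cuts.

Third, tractability ends where simplicity does. Simplicity asks that every collider be detectable with no controls. If one control is allowed, deciding whether persuasion is possible is NP-complete. In general worlds, even for a true and identified claim, no efficient method does much better than revealing everything, unless P = NP (Theorem 3).

Section 2 reviews related work, Section 3 gives an example, and Section 4 sets up the model. Section 5 states the results and Section 6 concludes. Proofs are in Appendix A.

## 2 Related Literature

**Causal persuasion.** The model is due to BS, and their Theorem 2 is the closest result. We reuse their arguments for deleting sinks (their Lemmas 8–9) and for comparing ancestors in simple worlds (their Lemma 5). Their Lemma 12 already finds a four-cycle in any optimal disclosure that is not direct, and they then exclude that cycle by simplicity.

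**Causes shared by equivalent models.** For a fixed set of variables, Meek (1995) determines the compelled links. Fang et al. (2022) determine when $x$ is an ancestor of $y$ in every equivalent graph. The patterns in Theorem 1 are known to be sufficient for this; our diamond is an "implicit cause" in their terminology when it lacks the link $x\to y$. See also Mani et al. (2006) and Claassen and Heskes (2011). We show that these patterns are all that is needed once the variables can be chosen.

**Margins and separators.** We use the ancestral graphs of Richardson and Spirtes (2002). Evans (2022) describes obstructions to representing a margin by a DAG, and one of them drives our reduction. Small separators (Tian et al., 1998) and smallest collapsible sets (Heng et al., 2026) can be found efficiently, in contrast to the sender's problem. Choo and Shiragur (2023) exploit tree-shaped Hasse diagrams in graphs without colliders, and we use a related device in simple worlds.

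## 3 Illustrative example

Suppose a degree $x$ builds skills $v$ and a network $w$, and each of these raises earnings $y$:
$$x\to v\to y,\qquad x\to w\to y .$$
A school that reveals $x$, $y$ and at most one of $v,w$ shows data with no independence at all. Any causal ordering fits, so a sophisticated student is unconvinced.

Now let the school reveal all four variables. The student sees that $v\perp w\mid x$ and $x\perp y\mid v,w$. She concludes that $v\to y\leftarrow w$ and that $v$ and $w$ cannot both cause $x$. So $x$ causes at least one of them, and hence causes $y$.

The only persuasive disclosure therefore leaves $x$ and $y$ nonadjacent. Still, the school need not present both channels as mediators. The model $w\to x\to v\to y\leftarrow w$ fits equally well, and it has just one.

## 4 Model

**The world.** The true model $M_t$ is a directed acyclic graph (DAG) on a set $\Omega_t$ of $n$ variables. The data are Markov and faithful to it, so conditional independence coincides with d-separation in $M_t$. We write $a\Rightarrow b$ for a directed path, and $a\Rightarrow_t b$ for one in $M_t$. A *collider* is a triple $a\to b\leftarrow c$ with $a,c$ nonadjacent. Two variables are *correlated* if they are unconditionally dependent.

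**Subjective models.** A DAG on $\Omega\subseteq\Omega_t$ is *consistent* if its d-separations are exactly the independences among the variables in $\Omega$. The set $\mathcal M(\Omega)$ of consistent models may be empty. A link is *compelled* if it appears, with the same direction, in all of them.

The world is *simple* if the parents of each collider of $M_t$ are uncorrelated. It is *rich* if $\mathcal M(\Omega_t)=\{M_t\}$.

**Players.** The sender claims that $x$ affects $y$. The claim is *true* if $x\Rightarrow_t y$ and *false* otherwise. We consider the sophisticated receiver, since a naïve one is persuaded by any correlated pair.

**Definition 1.** A disclosure $\Omega\supseteq\{x,y\}$ is

- *positive* if $\mathcal M(\Omega)\neq\emptyset$ and $x\Rightarrow y$ in every member of $\mathcal M(\Omega)$;
- *irreducible* if it is positive and no proper subset is;
- *optimal* if it is a positive set of smallest size;
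- *direct* if $x$ and $y$ are adjacent in its consistent models.

The receiver is persuaded exactly by positive disclosures. Optimal disclosures are irreducible.

An *obvious cause* is a true ancestor of $y$ that is uncorrelated with $x$. BS show that persuasion is impossible if $x,y$ are uncorrelated or $y\Rightarrow_t x$. Otherwise, any obvious cause $z$ makes $\{x,y,z\}$ positive (their Lemma 1, Theorem 1 and Proposition 2). This disclosure is optimal, because $\{x,y\}$ is never positive.

## 5 Causal persuasion

### 5.1 The shape of an optimal proposal

**Theorem 1.** *In any world, every irreducible disclosure has a consistent model in which $y$ is the only sink and one of the following holds.*

1. ***Collider.*** *The only descendant of $x$ is $y$, and some parent $z\neq x$ of $y$ is not adjacent to $x$.*
2. ***Instrument.*** *The only descendant of $x$ is $y$, and there is a compelled link $w\to x$ with $w$ not adjacent to $y$.*
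3. ***Diamond.*** *The descendants of $x$ are $y$ and one other variable $v$, and $w\to x\to v\to y\leftarrow w$ for some $w$ not adjacent to $v$.*

*Conversely, every disclosure with such a consistent model is positive.*

*Proof.* See Appendix A.2.

Persuasion is thus possible exactly when some set of variables displays one of the three shapes. The theorem only uses irreducibility, so it also covers any cost that rises strictly when variables are added.

**Corollary 1.** *If some irreducible disclosure is not direct, then $x\Rightarrow y$ in every member of $\mathcal M(\Omega_t)$. In particular, in every world, each optimal disclosure for a false claim is direct.*

Section 3 shows that the one mediator cannot be removed. Richness does not remove it either.

**Example 1.** Let $w\to x\leftarrow a$, $a\to v$, $x\to v$ and $v\to y\leftarrow w$. This world is rich, so full disclosure is positive. If $v$ is hidden, the link $x\to y$ is reversible. If $a$ or $w$ is hidden, no collider remains. The only positive disclosure is therefore the full one, and it is not direct.

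### 5.2 Simple worlds

**Theorem 2.** *Suppose the world is simple.*

1. *Every optimal disclosure has a consistent model in which $y$ is the only descendant of $x$.*
2. *Given $M_t$, one can decide in polynomial time whether persuasion is possible and, if so, find an optimal disclosure.*

*Proof.* See Appendix A.3.

Part 1 implies Theorem 2 of BS. It also rules out mediated paths that run alongside the direct link.

For true claims the solution can be read off the graph. Let $T_a$ consist of $a$ and its true ancestors. Call $q\in T_x$ a *trunk* variable if every other member of $T_x$ is an ancestor or a descendant of $q$. Call a child $p\in T_y$ of $x$ *usable* if every trunk variable has a parent that is not a parent of $p$.

**Proposition 1.** *Suppose the world is simple, the claim is true, and there is no obvious cause. Persuasion is possible if and only if $x$ has a usable child. Every optimal disclosure consists of $y$, the parents of a usable child, and one or two further variables.*

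**Example 2.** Let $a,b\to x$, let $a,b,x\to m$, and let $x,m\to y$. The only usable child is $y$, so the sender must reveal the true mediator $m$. The model in Theorem 2 draws $m\to x$ and presents $m$ as a confounder.

### 5.3 Beyond simple worlds

**Theorem 3.**

1. *Deciding whether persuasion is possible is NP-complete. This holds even in rich worlds where the parents of each collider are independent given at most one variable.*
2. *For every $\varepsilon>0$, it is NP-hard to approximate the size of an optimal disclosure within a factor $n^{1-\varepsilon}$. This holds even in rich worlds with $x\to_t y$.*

*Proof.* See Appendix A.4.

In part 2, full disclosure persuades and is within a factor $n$ of optimal, so the exponent is best possible. The difficulty comes from consistency. Hiding a variable can preserve a dependence that the sender needs, but hiding two can leave data that no DAG explains.

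## 6 Conclusion

An optimal causal story never needs more than one mediator. It needs none in simple worlds, where it can also be found efficiently. With one control per collider, even recognizing that a persuasive story exists is NP-complete. These results concern a receiver with no prior model. We do not address the cheapest way to replace a model that the receiver already holds.

## Appendix A: Proofs

### A.1 Technical graph terminology

For a DAG $D$, let $\mathrm{pa}_D(a)$ be the parents of $a$, let $\mathrm{fa}_D(a)=\mathrm{pa}_D(a)\cup\{a\}$, and let $D[A]$ be the subgraph induced on $A$. Without a subscript we mean $M_t$. A set is *ancestral* if it contains the parents of its members. We omit braces around single variables.

Put $T_A=\bigcup_{a\in A}T_a$. Variables $a,b$ are *comparable* if $a\in T_b$ or $b\in T_a$. They are *inseparable in $\Omega$*, written $a\sim b$, if no subset of $\Omega\setminus\{a,b\}$ makes them independent. Inseparability survives shrinking $\Omega$.

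We use five known facts. For subsets of $\Omega$, any member of $\mathcal M(\Omega)$ may play the role of $M_t$ in them.

**F1** (Richardson and Spirtes, 2002, §4). We have $a\sim b$ if and only if $a,b$ are dependent given $(\Omega\cap T_{\{a,b\}})\setminus\{a,b\}$. The *latent projection* $L(\Omega)$ joins each inseparable pair, by $a\to b$ if $a\in T_b$ and by $a\leftrightarrow b$ if they are incomparable. It is a maximal ancestral graph whose separations are exactly the independences in $\Omega$. In particular, it is a consistent model if all inseparable pairs are comparable.

**F2** (Spirtes and Richardson, 1996; see Zhang and Spirtes, 2005, §1.2). Two maximal ancestral graphs, DAGs included, have the same separations if and only if they agree on adjacencies, on colliders, and on whether arrowheads meet at the discriminated variable of each common discriminating path. The last two features are determined by any one separator of the two endpoints. This has three consequences.

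- (a) Consistent models have the adjacencies and colliders of $L(\Omega)$.
- (b) A DAG on $\Omega$ is consistent if adjacent variables are inseparable and, in some topological order, each variable is independent of its other predecessors given its parents. Indeed, it then has the adjacencies of $L(\Omega)$, and its separators are separators in $L(\Omega)$.
- (c) If $D\in\mathcal M(\Omega)$ and $A=\Omega\cap T_A$, then $D[A]\in\mathcal M(A)$, since $L(A)=L(\Omega)[A]$.

**F3** (Zhang and Spirtes, 2005, Proposition 2; BS, Lemmas 3–4). If $\mathcal M(\Omega)\neq\emptyset$, some member is *loyal*: it has $a\Rightarrow b$ whenever $a\Rightarrow_t b$ and $a,b\in\Omega$.

**F4** (Meek, 1995; Andersson et al., 1997). The links that are not compelled split $\Omega$ into connected *components*. No link inside a component $K$ is compelled. All members of $K$ have the same set $\Pi$ of parents outside $K$, and no directed path ending in $\Pi$ meets $K$. One can reorient $K$ alone, keeping consistency, so that any given clique of $K$ comes first in any given order. A DAG without colliders has no compelled links.

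**F5** (Verma and Pearl, 1990; Chickering, 1995). If $A$ is ancestral in $D\in\mathcal M(\Omega)$, then $D[A]\in\mathcal M(A)$, and substituting any member of $\mathcal M(A)$ for it keeps $D$ consistent. Reversing a link $a\to b$ with $\mathrm{pa}_D(b)=\mathrm{fa}_D(a)$ also keeps $D$ consistent.

A member of $\mathcal M(\Omega)$ can be found in polynomial time if one exists. Compute $L(\Omega)$, seek a DAG with its adjacencies and colliders (Dor and Tarsi, 1992), and check F2(b). The rules of Meek (1995) then give the compelled links.

**Lemma 1.** *Suppose $\mathcal M(A)\neq\emptyset$, $x\not\sim z$ in $A$, and $y\notin T_A$. If $y$ is inseparable in $A\cup y$ from every member of $A$, then $A\cup y$ is positive.*

*Proof.* Add $y$ to a consistent model as a child of everything. The result is consistent by F2(b) and contains the collider $x\to y\leftarrow z$. ∎

### A.2 Proof of Theorem 1

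Fix an irreducible $\Omega$.

**Lemma 2.** *In every $D\in\mathcal M(\Omega)$, the only sink is $y$. Hence $y$ has no true descendant in $\Omega$.*

*Proof.* Clearly $x$ is not a sink. Suppose $t\notin\{x,y\}$ is one. By F5, $\mathcal M(\Omega\setminus t)$ is nonempty, and each member extends to a consistent model with $t$ as a sink. So $\Omega\setminus t$ is positive, a contradiction. The second statement follows from F3. ∎

**Lemma 3 (Truncation).** *Let $D\in\mathcal M(\Omega)$, and let $A\subsetneq\Omega\setminus y$ be ancestral in $D$ and contain $x$. Let $Q$ be the set of members of $A$ with a child outside $A$. Then some $E\in\mathcal M(A)$ has $x$ as a sink and $\mathrm{fa}_E(x)=Q$.*

*Proof.* By Lemma 2, each member of $Q$ reaches $y$ through variables outside $A$. Also $Q$ separates $y$ from $A\setminus Q$. So adding $y$ to $D[A]$ with parent set $Q$ gives a consistent model on $A\cup y$, by F2(b).

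By F5 and Lemma 2, we also have:

(†) In every $E\in\mathcal M(A)$, each variable belongs to $Q$ or is an ancestor of a member of $Q$.

Let $K$ be the component of $y$ for $\mathcal M(A\cup y)$, let $\Pi$ be its outside parents, and put $C=Q\cap K$. Then $Q=\Pi\cup C$. The set $C\cup y$ is a clique, since two nonadjacent parents of $y$ would make their links compelled.

As $A\cup y$ is not positive, some $F\in\mathcal M(A\cup y)$ has $x\not\Rightarrow y$. Reorient $K$ in $F$ so that it starts with $C$ and then $y$, placing $x$ last in $C$ if $x\in C$. Now $y$ is a sink, and deleting it leaves some $E\in\mathcal M(A)$.

Suppose $x\notin C$. By (†), $x$ lies in $\Pi$ or has a directed path to $\Pi$ in $E$. This path avoids $K$, so it is present in $F$. Then $x\Rightarrow y$ in $F$, a contradiction.

Hence $x\in C$ and $\mathrm{fa}_E(x)=Q$. By (†), all other variables are ancestors of $x$ in $E$, so $x$ is a sink. ∎

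*Proof of Theorem 1.* Choose $D\in\mathcal M(\Omega)$ in which $x$ has as few descendants as possible.

*Case 1: $y$ is the only descendant.* Then $x\to y$ is compelled. Assume the collider shape fails, so that $\mathrm{pa}_D(y)\subseteq\mathrm{fa}_D(x)$. Let $K$ be the component of $x$ and $\Pi$ its outside parents. The parents of $x$ in $K$ are pairwise adjacent, so $C=\mathrm{pa}_D(y)\cap K$ is a clique containing $x$.

Suppose $\Pi\subseteq\mathrm{pa}_D(y)$. Reorient $K$ to start with $C$, with $x$ last in $C$. The parents of $y$ are now exactly $x$ and the parents of $x$, so F5 reverses $x\to y$, a contradiction. Hence some $w\in\Pi$ is not adjacent to $y$. This is the instrument shape.

*Case 2: there are other descendants.* Let $v\neq y$ be the first in a topological order, so that $x\to v$. Let $A$ consist of $x$ and its non-descendants. Both $A$ and $A\cup v$ are ancestral.

If $A\cup v\neq\Omega\setminus y$, Lemma 3 gives a model on $A\cup v$ with $x$ as a sink. Substituting it into $D$ reduces the number of descendants of $x$, which is impossible. So the descendants of $x$ are exactly $v$ and $y$, and $v\to y$.

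Now apply Lemma 3 to $A$. Consistent models share their adjacencies, so
$$\mathrm{fa}_D(x)=\big(\mathrm{pa}_D(v)\cup\mathrm{pa}_D(y)\big)\setminus v .$$
If $\mathrm{pa}_D(v)=\mathrm{fa}_D(x)$, reversing $x\to v$ would reduce the number of descendants. So some parent $w$ of $x$ is not adjacent to $v$. By the display, $w\to y$. This is the diamond.

*Converse.* In the collider shape, $x\to y$ belongs to a collider. In the instrument shape, $y\to x$ would create one. In the diamond, every consistent model has $v\to y\leftarrow w$ and lacks $v\to x\leftarrow w$, so $x\Rightarrow y$. ∎

We record two consequences of F2(a) and F3.

- In the instrument shape, $x\notin T_w$. Since $w,x,y$ is not a collider in $L(\Omega)$, the claim is true.
- In the diamond, $w,x,v$ is not a collider, so $x\in T_v\cup T_w$.

*Proof of Corollary 1.* A disclosure that is not direct must be a diamond. Then $x\to t$ in $L(\Omega)$ for some $t\in\{v,w\}$. Since $x\not\sim y$ and $x,t,y$ is not a collider, $t\to y$ in $L(\Omega)$. So $x\Rightarrow_t y$. The argument applies with any member of $\mathcal M(\Omega_t)$ as the true model. ∎

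### A.3 Proof of Theorem 2

Throughout this section the world is simple.

#### A.3.1 Separation in simple worlds

A *step* is a link $(v,v')$ of $M_t$ such that no variable satisfies $v\Rightarrow_t u\Rightarrow_t v'$. We call $v$ its *lower end*. Its *gate* is
$$\Gamma(v,v')=\mathrm{fa}(v)\cap\mathrm{fa}(v').$$
The step is *closed given $S$* if its gate lies in $S$, and *open* otherwise. A *route* is a path of steps, each traversed in either direction. It is open if all its steps are.

**Lemma 4.**

1. *Correlated members of any $T_t$ are comparable. Hence the steps in $T_t$ form a tree, and each $u\in T_t$ has a unique directed route to $t$, called its chain.*
2. *If $u\to_t w$, then $u$ lies in every gate on the chain from $u$ to $w$. Hence $\Gamma(v,v')=\mathrm{pa}(v')\cap T_v$.*
3. *We have $a\not\perp b\mid S$ if and only if some route from $a$ to $b$ within $T_{S\cup\{a,b\}}$ is open given $S$.*

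*Proof.* (1) This is Lemma 5 of BS. Suppose $a,b$ are correlated and incomparable, and take their first common descendant. Paths from $a$ and $b$ enter it through distinct correlated parents. By simplicity these are adjacent, so one of them is an earlier common descendant, a contradiction.

(2) The variable preceding $w$ on the chain is $u$ or a descendant of $u$. In the latter case it is a child of $u$, by simplicity. Repeat down the chain.

(3) By the moralization criterion (Lauritzen et al., 1990), dependence means that $\mathrm{fa}(a)$ and $\mathrm{fa}(b)$ are joined by a sequence of sets $\mathrm{fa}(v)$, with $v\in T_{S\cup\{a,b\}}$, in which consecutive sets share a variable outside $S$. An open route gives such a sequence. Conversely, if $u\in\mathrm{fa}(v)\cap\mathrm{fa}(w)$ and $u\notin S$, the chains from $u$ to $v$ and to $w$ are open by (2). ∎

With F1, this shows that $a\sim b$ in $\Omega$ if and only if some route between them in $T_a\cup T_b$ is open given $\Omega\setminus\{a,b\}$. We also use four immediate consequences.

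- **G1.** A gate contains the lower end $v$ of its step and lies in $T_v$. So if $a\notin T_b$, then $a$ lies in no gate of a step within $T_a\cup T_b$.
- **G2.** Every subset of a single $T_t$ has a consistent model.
- **G3.** Along a chain starting at $u$, the intersections of the gates with $T_u$ weakly shrink.
- **G4.** If a step $(v,v')$ in $T_t$ is closed given $\Omega\setminus t$, its gate contains every $s\in\Omega\cap T_v$ with $s\sim t$.

Until Section A.3.6, assume that $x,y$ are correlated, $y\notin T_x$, and there is no obvious cause. Every member of $T_y$ is then correlated with $x$.

#### A.3.2 Removing the mediator

**Lemma 5.** *An irreducible $\Omega$ has the instrument shape if the claim is true, and the collider shape if it is false.*

*Proof.* Suppose the claim is true. Then $T_y$ consists of $T_x$ and the chain from $x$ to $y$. Both other shapes give a collider $a\to y\leftarrow b$. So there is $S\subseteq\Omega\setminus y$ with $a\perp b\mid S$ and $a\not\perp b\mid S\cup y$, and in both shapes $x\in S\cup\{a,b\}$.

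Adding $y$ to $S$ enlarges $T_{S\cup\{a,b\}}$ only by a final segment of that chain. This segment is a dead end for routes, so no new route joins $a$ to $b$. This is a contradiction.

Suppose the claim is false. The instrument shape is already excluded, so consider a diamond. For each $t\in\{v,w\}$, we find a route from $t$ to $x$ in $T_t\cup T_x$ that is open given $\Omega\setminus t$.

If $x\notin T_t$, the route witnessing $t\sim x$ works, by G1. If $x\in T_t$, take the route witnessing $t\sim y$. It descends from $t$ until it first meets $T_y$, say at $u$. Now $u$ and $x$ are correlated members of $T_t$, and $x\notin T_y$, so $u\in T_x$. The descent therefore passes through $x$.

Since $x\in T_v\cup T_w$, the two routes together give $v\sim w$, a contradiction. ∎

#### A.3.3 True claims

*Proof of Proposition 1.* Every step on the chain from $x$ to $y$, with upper end $p$, has gate $\mathrm{pa}(p)$.

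*Necessity.* Let $\Omega$ be irreducible, with instrument $w$. The route witnessing $w\sim x$ is open given $\Omega\setminus w$, because $x\notin T_w$. Since $w\not\sim y$, some $p$ on the chain from $x$ to $y$ has
$$\mathrm{pa}(p)\subseteq\Omega\setminus\{w,y\}.$$
Since $x\sim y$, this gate contains $x$. So $p$ is a child of $x$.

Suppose a trunk variable $q$ has $\mathrm{pa}(q)\subseteq\mathrm{pa}(p)$. Let $I$ be the set of variables on the chain from $q$ to $x$. By Lemma 4(2), each member of $I$ has exactly $\mathrm{pa}(q)$ as its parents outside $I$. All steps into $q$ are closed given $\Omega\setminus w$. So the open route from $x$ to $w$ meets $T_w$ inside $I$.

By simplicity, $M_t[I]$ has no collider. By F4, it can be reoriented without colliders so that $x$ is an ancestor of the rest of $I$. This changes no collider of $M_t$, so it gives a member of $\mathcal M(\Omega_t)$ with $x\Rightarrow w$. By F3, $w\to x$ is not compelled, a contradiction. Thus $p$ is usable.

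*Sufficiency.* Let $p$ be usable, put $Q=\mathrm{pa}(p)$, and let $c$ be the first trunk variable. Choose $a\in\mathrm{pa}(c)\setminus Q$ with as many trunk children as possible. At least two steps enter $c$, since the lower end of a sole step would be a trunk variable. So $c$ has a parent $b$ uncorrelated with $a$.

Put $\Omega=Q\cup\{a,b,y\}$. By G2, it has a consistent model. The gate $Q$ gives $a\not\sim y$. We have $x\sim y$, since each gate between them contains $x$ or a hidden variable.

Next we show $a\sim x$. The gates from $a$ to $c$ contain $a$. Each later gate is $\mathrm{pa}(q)$ for a trunk variable $q$, so it is not contained in $Q$. If it lay in $Q\cup b$, then $b\in\mathrm{pa}(q)\setminus Q$. The choice of $a$ would give $a\in\mathrm{pa}(q)$, which is impossible. So the chain is open.

No consistent model has $x\to a$, because $b$ is correlated with $x$ but not with $a$. Thus $a\to x$ is compelled. The triple $a,x,y$ is not a collider in $L(\Omega)$, so $x\to y$ is compelled.

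An optimal disclosure contains $\mathrm{pa}(p)\cup\{w,y\}$ for some usable $p$. By sufficiency, its size is at most $|\mathrm{pa}(p)|+3$. ∎

#### A.3.4 False claims: the candidates

Now let the claim be false. Suppose $z$ is incomparable with $x$ and $x\not\sim z$ in $\Omega$. We use the following observation.

(∗) Let $u\in T_x\setminus T_z$ and $v\in T_z\setminus T_x$ satisfy $u\sim z$ and $v\sim x$ in $\Omega$. Then no route from $u$ to $v$ in $T_x\cup T_z$ is open given $\Omega$. In particular, $u\not\sim v$.

Indeed, by G1 the routes witnessing $u\sim z$ and $v\sim x$ are open given $\Omega$. A third open route would complete a connection from $z$ to $x$.

**Definition 2.** Let $z$ be incomparable with $x$, with $y\notin T_z$, and let $R\subseteq(T_x\cup T_z)\setminus\{x,z\}$.

- $R$ is *good for $z$* if, in $R\cup\{x,y,z\}$, we have $x\not\sim z$ and every other pair containing $x$, $y$ or $z$ is inseparable.
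- $R$ is *tidy* if no variable has two outgoing steps that are open given $R$ and both lead into $T_R$.

**Lemma 6.** *If $R$ is good for $z$, then $R$ is tidy and $R\cup\{x,y,z\}$ is positive.*

*Proof.* Suppose two such steps leave one variable. By Lemma 4(1), one leads into $T_x\setminus T_z$ and the other into $T_z\setminus T_x$. Follow each chain to its first member of $R$. The resulting open route contradicts (∗).

By (∗) again, each inseparable pair in $R$ lies within $T_x$ or within $T_z$, and so is comparable. Thus $L(R)$ is a consistent model. Add $x$ and $z$ as children of all of $R$, and apply F2(b) and Lemma 1. ∎

**Lemma 7.** *Every irreducible $\Omega$ equals $R\cup\{x,y,z\}$ for some $z$, where $R$ is either a gate or good for $z$.*

*Proof.* By Lemma 5, take a model $D$ with $y$ as a sink and a collider $x\to y\leftarrow z_0$, in which $y$ is the only descendant of $x$. For distinct $s,t\in\Omega\setminus y$, F2(a) gives
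$$s\sim t\sim y\ \text{ and }\ t\notin T_s\cup T_y\quad\Longrightarrow\quad s\sim y. \tag{1}$$

*Step 1: the case $x\in T_{z_0}$.* On the chain from $x$ to $z_0$, let $\Gamma$ be the last gate contained in $\Omega\setminus\{x,z_0\}$. By G3, later gates omit $x$, so they are open given $\Omega$. Hence each $s\in\Gamma$ has $s\sim z_0$, and then $s\sim y$ by (1). By G2 and Lemma 1, $\Gamma\cup\{x,y,z_0\}$ is positive, so it equals $\Omega$.

*Step 2: reduction when $x\notin T_{z_0}$.* By F2(c), the collider survives restriction to $\Omega\cap T_{\{x,y,z_0\}}$, so this set is $\Omega$. Thus $x$ has no true descendant in $\Omega$. Put $R=\mathrm{pa}_D(x)$. By (1), every member of $R$ is inseparable from $y$.

By F3 and F5, we may take $D[\Omega\setminus\{x,y\}]$ to be loyal. Consider the variables outside $R\cup\{x,y\}$ that have a directed path in $D$ to $y$ avoiding $R$; $z_0$ is one. Let $z$ be the first of them in a topological order. Then $\mathrm{pa}_D(z)\subseteq R$. Put $A=R\cup\{x,z\}$.

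Each $s\in R\setminus T_x$ also has all its $D$-parents in $R$. To see this, let $t\to s$ in $D$. Loyalty gives $s\notin T_t$, so arrowheads meet at $s$ on the triple $t,s,x$ in $L(\Omega)$. As $s\to x$ in $D$, this triple is not a collider, so $t\sim x$.

Now take a pair that is inseparable in $A$. If one member has all its $D$-parents in $A$, the pair is comparable in $D$, since parents separate a variable from its other non-descendants. Otherwise both members lie in $R\cap T_x$, and they are comparable in $D$ by Lemma 4(1) and loyalty. So $\mathcal M(A)\neq\emptyset$, by F1 applied to $D$.

In $A\cup y$ we have $x\not\sim z$ and $z\sim y$. Lemma 1 gives $\Omega=A\cup y$. It also gives:

(2) No proper subset of $A$ has a consistent model containing $x$ and $z$ as nonadjacent variables.

By F2(c) and (2), $R\subseteq T_x\cup T_z$.

*Step 3: identifying $R$.* If $z\in T_x$, some gate on the chain from $z$ to $x$ lies in $R$. By G2 and (2), it equals $R$.

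So let $z\notin T_x$. If $z$ has no $D$-child in $R$, then $\mathrm{pa}_D(z)$ separates $z$ from $x$ and is good for $z$. By Lemma 6, it equals $R$.

It remains to treat $z\to b$ in $D$ with $b\in R$. Loyalty gives $b\in T_x\setminus T_z$. Call $t\in R$ a *neighbor* if $t\sim z$. Every neighbor $t\neq b$ has $t\sim b$, since otherwise $t,z,b$ would be a collider in $L(\Omega)$. By (∗), $t\in T_x$, so $t$ is comparable with $b$.

Since $x\not\sim z$, the chain from $b$ to $x$ has a step closed given $R$. Let $(v,v')$ be the last, with gate $\Gamma$. By G4, $\Gamma=R\cap T_v$. A neighbor beyond $v$ would lie outside $T_z$ and have an open chain to $x$, giving $x\sim z$. So all neighbors lie in $T_v$.

Take any $m\in T_z\cap(R\cup T_x)$. Walk down the chain from $z$ to $m$ and then, if $m\notin R$, up the chain from $m$ to $x$. The walk meets $R$, because $x\not\sim z$. The first member it meets is a neighbor, and is $m$ or a descendant of $m$. Hence $m\in T_v$.

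This has two consequences. First, $\Gamma\cup z$ has a consistent model, by F2(c). Second, every route from $x$ to $z$ in $T_x\cup T_z$ uses $(v,v')$, so $x\perp z\mid\Gamma$. Add $x$ as a child of all of $\Gamma$. By F2(b) and (2), $R=\Gamma$. ∎

#### A.3.5 False claims: finding a smallest good set

Fix $z$ as in Definition 2.

**Lemma 8 (Locality).** *Let $R$ be tidy, $t\notin T_R$, $v\in R$, and $s\in(R\cap T_v)\setminus T_t$. If a route from $s$ to $t$ in $T_s\cup T_t$ is open given $(R\cap T_v)\setminus s$, then it is open given $R\setminus s$.*

*Proof.* Suppose a step $(a,a')$ on the route is closed given $R\setminus s$. By G1, $a\in R\setminus T_v$, so $a\in T_t\setminus T_s$.

Follow the route from $a$, away from $a'$. It descends within $T_a$, which contains neither endpoint. So it turns at some $u$ and uses two outgoing steps there. One leads into $T_a$, and the other must lead into $T_s$.

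Their gates lie in $T_u\subseteq T_v\setminus s$, so both steps are open given $R$. This contradicts tidiness. ∎

**Lemma 9.** *If $R$ is good for $z$ and $t\in\{x,z\}$, some $n_t\in T_t\cap T_y$ has chains to $t$ and to $y$ that are both open given $R$.*

*Proof.* If $t=z\in T_y$, take $n_z=z$. Otherwise take a route witnessing $t\sim y$. Call a variable a *fork* if the route uses two of its outgoing steps. One of these leads toward $t$ and the other toward $y$.

The first fork has an open chain to $t$. Let $u$ be the last fork with this property. The route leaves $u$ toward $y$, since otherwise the next fork would have the property too.

Suppose the chain from $u$ to $y$ has a closed step $(a,a')$. The route must turn down at or before $a$, and it reaches a next fork $u'$. Both outgoing steps of $u'$ are open, and one leads into $T_a\subseteq T_R$. The other also leads into $T_R$, because the chain from $u'$ to $t$ has a closed step. This contradicts tidiness, so $n_t=u$ works. ∎

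**Lemma 10.** *A smallest good set for $z$, if one exists, can be found in polynomial time.*

*Proof.* Call the members of $T_x\cap T_z$ with no descendant in that set *junctions*. Distinct junctions $m$ have disjoint sets $T_m$. Within $T_x\cup T_z$, only junctions have two outgoing steps: $e_m$ toward $x$ and $e'_m$ toward $z$. Let $E_x$ and $E_z$ be the sets of steps on the chains from junctions to $x$ and to $z$.

A *guess* consists of $n_x\in T_x\cap T_y$ and $n_z\in T_z\cap T_y$. If $z\in T_y$, it also includes some $g\in\Gamma(f)$, where $f$ is the step from $z$ toward $y$. Put $C=\Gamma(f)$ if $g=z$, and $C=\emptyset$ in all other cases. There are at most $n^3$ guesses.

Given a guess, a step in $E_x\cup E_z$ with gate $\Gamma$ is *admissible* if:

- (a) each $s\in\Gamma$ has $s\sim x$ in $\Gamma\cup x$, $s\sim z$ in $\Gamma\cup z$, and $s\sim y$ in $\Gamma\cup C\cup y$;
- (b) $g\notin\Gamma$, and the chains from $n_t$ to $t$ and to $y$ are open given $\Gamma$, for $t=x,z$.

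Steps $e\in E_x$ and $e'\in E_z$ on the chains from $m$ *agree at $m$* if
$$\Gamma(e)\cap T_m=\Gamma(e')\cap T_m\in\{\Gamma(e_m),\Gamma(e'_m)\}.$$

A *cut* is a set $\mathcal C$ of admissible steps with three properties at every junction $m$:

- each of the two chains from $m$ contains at most one member of $\mathcal C$;
- at least one chain contains a member;
- if both do, the two members agree at $m$.

Let $R(\mathcal C)$ be the union of the gates of $\mathcal C$.

*Step 1: every good $R$ contains $R(\mathcal C)$ for some guess and cut.* Take $n_x,n_z$ from Lemma 9. If $z\in T_y$, choose $g\in\Gamma(f)\setminus(R\cup z)$ when possible, and $g=z$ otherwise. Let $\mathcal C$ contain the last step closed given $R$ on each chain from a junction, where there is one. These steps are admissible, because inseparability survives shrinking.

Each junction has such a step, since $x\not\sim z$. If $m$ has two, both gates meet $T_m$ in $R\cap T_m$, by G4. In that case $e_m$ or $e'_m$ is closed, by tidiness, and its gate is also $R\cap T_m$. So the two steps agree.

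*Step 2: for every cut, $R=R(\mathcal C)$ is good.* The lower ends of two members of $\mathcal C\cap E_x$ are incomparable, so they have no common ancestor. The same holds in $E_z$. For one member of each, the common ancestors form a union of sets $T_m$, on which the gates agree. Hence
$$R\cap T_v=\Gamma(v,v')\qquad\text{for every }(v,v')\in\mathcal C. \tag{3}$$
If both steps out of a junction lead into $T_R$, both its chains are cut, and agreement closes one of the steps. So $R$ is tidy.

To see that $x\not\sim z$, say that a variable is *under the cut* if its chain contains a member of $\mathcal C$. Color a variable of $T_x\setminus T_z$ red if it is not under the cut. Color a variable of $T_z\setminus T_x$ red if it is. Color the rest of these two sets blue.

Open steps between colored variables preserve color. A route can cross $T_x\cap T_z$ only through a junction, using both outgoing steps. If both are open, exactly one of its chains is cut, and their upper ends have the same color. Since $x$ is red and $z$ is blue, no open route joins them.

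Now take $s\in R$ and $t\in\{x,y,z\}$, and choose a route witnessing (a) for a gate of $\mathcal C$ containing $s$. This route is open given $R\setminus s$:

- If $s\notin T_t$, apply Lemma 8.
- If $s\in T_t$, the route is the chain. By (3), a closed step on it would be closed by a single gate of $\mathcal C$ containing $s$, contrary to (a).

By G1, also conditioning on those of $x,y,z$ that differ from $t$ can close only the step $f$, and only when $t=y$. If $g\neq z$, then $g$ is hidden and $f$ stays open. If $g=z$, the route is open given $C\setminus s$. It can then use $f$ only when $s\in\Gamma(f)$, in which case $f$ stays open. Thus $s\sim t$.

Finally, by (3) and (b), the chains from $n_x$ and $n_z$ are open given $R$. This gives $z\sim y$. The chains from $n_x$ avoid $z$, because $x\not\sim z$, so they give $x\sim y$.

*Step 3: minimizing $|R(\mathcal C)|$.* For $e\in E_x\cup E_z$, let $e^+$ be the next step on its chain. Let $\xi_e\in\{0,1\}$ indicate that $\mathcal C$ contains $e$ or a later step on that chain. Put $\xi_{e^+}=0$ if $e$ is last. Cuts correspond exactly to solutions of:

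- $\xi_e\ge\xi_{e^+}$, with equality if $e$ is not admissible;
- $\xi_{e_m}+\xi_{e'_m}\ge1$ for each junction $m$;
- $\xi_e+\xi_{e'}\le1$ whenever admissible $e,e'$ on the two chains from some $m$ disagree at $m$.

Only the necessity of the last constraint needs checking. Suppose steps at or after $e$ and $e'$ agree at $m$, with common set $\Gamma(e_m)$, say. By G3, $\Gamma(e)\cap T_m=\Gamma(e_m)$ and $\Gamma(e')\cap T_m\supseteq\Gamma(e_m)$. Any further member of $\Gamma(e')\cap T_m$ would be separated from $x$ by $\Gamma(e_m)$, contrary to (a). So $e$ and $e'$ agree.

When two steps agree at $m$, their common set is $\Gamma(e_m)\cap\Gamma(e'_m)$, by G3. These are the only overlaps between gates of $\mathcal C$. Therefore
$$|R(\mathcal C)|=\sum_e|\Gamma(e)|\,(\xi_e-\xi_{e^+})-\sum_m|\Gamma(e_m)\cap\Gamma(e'_m)|\,(\xi_{e_m}+\xi_{e'_m}-1).$$

Replace $\xi$ by $1-\xi$ on $E_z$. Every constraint now either fixes a variable or says that one variable is at least another. Minimizing a linear function under such constraints is a closure problem, which one minimum cut solves (Picard, 1976). Take the best solution over all guesses. ∎

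#### A.3.6 Proof of Theorem 2

If $x,y$ are uncorrelated or $y\Rightarrow_t x$, persuasion is impossible. Otherwise, if there is an obvious cause, optimal disclosures have three variables and cannot be diamonds. In the remaining case, Lemma 5 excludes diamonds. This proves part 1.

For part 2, only that remaining case needs an algorithm.

- For a true claim, list the sets described in Proposition 1.
- For a false claim, list all sets $R\cup\{x,y,z\}$ where $R$ is a gate or the smallest good set for $z$ found by Lemma 10.

The list has polynomial length. By Proposition 1 and Lemmas 6–7, it contains an optimal disclosure whenever one exists. Return its smallest member that has a consistent model with $x\to y$ compelled. ∎

### A.4 Proof of Theorem 3

#### A.4.1 The construction

Start from a 3-SAT formula with distinct variables in each clause, and write each clause three times. Give every occurrence its own variable, and tie the copies of each original variable together by a cycle of implications, as in Tovey (1984). After flipping signs, we obtain a formula $\phi$, satisfiable exactly when the original is, with two properties. Each variable occurs once positively and twice negatively. Any two clauses share at most one variable.

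Fix $N\geq0$. Let $W$ consist of the following.

- For each Boolean variable $i$, five variables with links $u_i\to v_{ik}\leftarrow r_{ik}$ for $k=1,2$. The *literals* are $u_i$, for the positive occurrence, and $v_{i1},v_{i2}$, for the negative ones.
- For each clause $j$, a source $a_j$ and a variable $p_j$. The parents of $p_j$ are $a_j$ and the literals of the clause.
- Sources $s_1,s_2,c_1,\dots,c_N$.

The world $G$ adds four variables to $W$:

| Variable | Parents |
|---|---|
| $h$ | $s_1,s_2$ |
| $z$ | $h$, all $a_j$ and all $p_j$ |
| $x$ | all of $W$ |
| $y$ | $h$, and all of $W$ except $s_1,s_2$ and the $p_j$ |

Let $B$ consist of $s_1,s_2$, the $a_j$ and the $p_j$.

Every link of $G$ belongs to a collider, so $G$ is rich. The variable $h$ is independent of each of its co-parents. All other parents of colliders form nonadjacent pairs in $W$. Such a pair and its ancestors induce a forest, because two clauses share at most one variable. So at most one variable is needed to separate the pair.

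**Lemma 11.** *If $\phi$ is satisfiable, then $G$ has a positive disclosure that contains $B\cup\{x,y,z\}$ and no $c_l$.*

*Proof.* Fix a satisfying assignment, and disclose $B\cup\{x,y,z\}$ and the false literals. Build a model in the following order.

1. Take $s_1,s_2$, the $a_j$ and the disclosed literals, with $v_{i1}\to v_{i2}$ when both are disclosed.
2. Give each $p_j$ its disclosed true parents. Replace a hidden parent $v_{ik}$ by $u_i$, and a hidden parent $u_i$ by both $v_{i1}$ and $v_{i2}$.
3. Give $z$ the parents $B$.
4. Give $x$ all disclosed members of $W$ as parents.

Adjacent variables are joined in $G$ by a link or by a collider-free path with hidden interior, so they are inseparable. Any path from a variable to an earlier one is blocked, either at one of the chosen parents or at an unconditioned $x$, $y$ or $z$, where arrowheads meet. By F2(b), the model is consistent. In it, $x$ and $z$ are nonadjacent.

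Each disclosed variable is inseparable from $y$. The $a_j$ and the literals are parents of $y$. The variables $s_1,s_2,z$ are joined to $y$ through the hidden $h$. Each $p_j$, and also $x$, is joined to $y$ through a hidden true literal. Lemma 1 applies. ∎

**Lemma 12.** *Suppose $\Omega$ has a consistent model in $G$, $x\sim y$, and some $t\in\Omega\setminus x$ has $t\sim y$ and $t\not\sim x$. Then $\phi$ is satisfiable.*

*Proof.* Both $x$ and $y$ are true sinks, so $L(\Omega)$ has $x\leftrightarrow y$. The triple $t,y,x$ is a collider, so $x\to y$ is compelled. Every $s\in\Omega\cap W$ then has $s\sim y$, since otherwise $s,x,y$ would be a collider too.

As $t\not\sim x$, we have $t\in\{h,z\}$. If $t=h$, then $s_1,s_2\in\Omega$, and $\{h,s_2\}$ separates $s_1$ from $y$, a contradiction. So $t=z$. All $a_j$ and $p_j$ are disclosed, since they are common parents of $x$ and $z$.

The parents of $p_j$ separate it from $y$, yet $p_j\sim y$. So each clause has a hidden literal.

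Suppose both $u_i$ and $v_{ik}$ are hidden, and let $j,j'$ be their clauses. Then $L(\Omega)$ contains
$$a_j\to p_j\leftrightarrow p_{j'}\leftarrow a_{j'},$$
with $a_j\perp p_{j'}$ and $a_{j'}\perp p_j$. No DAG has both of these colliders.

Therefore, setting variable $i$ true exactly when $u_i$ is hidden makes every hidden literal true. This assignment satisfies $\phi$. ∎

#### A.4.2 Proof of Theorem 3

*Part 1.* By Theorem 1, a disclosure together with a consistent model of one of the three shapes certifies that persuasion is possible. It can be checked in polynomial time, so the problem is in NP.

For hardness, use $G$ with $N=0$. If $\phi$ is satisfiable, Lemma 11 gives a positive disclosure. Conversely, take an irreducible one. Since $x$ is a true sink, it has neither the instrument nor the diamond shape. It therefore has the collider shape, and Lemma 12 shows that $\phi$ is satisfiable.

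*Part 2.* Rename the variables $x,y,z$ of $G$ as $x_0,y_0,z_0$, and put $B^*=B\cup\{x_0,y_0,z_0\}$. Add three new variables:

- $z$, with parents $B^*$;
- $x$, with all variables of $G$ as parents;
- $y$, with all other variables as parents.

Every variable of $G$ is nonadjacent to another variable among $x_0,y_0,s_1,s_2$, and $x$ is not adjacent to $z$. So every link belongs to a collider. The new world is rich and has $x\to_t y$. Let $k=n-N$, which does not depend on $N$.

If $\phi$ is satisfiable, take the disclosure of Lemma 11 and add $z,x,y$. Attach $z$ to $B^*$, and attach $x$ to all disclosed variables of $G$. By F2(b) and Lemma 1, this set is positive. Its size is at most $k$.

Conversely, let $\Omega$ be irreducible. The instrument shape is impossible, because $y$ is inseparable from everything. The diamond is impossible, because $y$ is the only true descendant of $x$. So some variable is separated from $x$. It must be $z$, which forces $B^*\subseteq\Omega$.

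By F2(c), the part of $\Omega$ in $G$ has a consistent model. Suppose some $c_l$ is hidden, so that $x_0\sim y_0$. Put $t=h$ if $h\in\Omega$, and $t=z_0$ otherwise. In both cases $t\sim y_0$ and $t\not\sim x_0$, so $\phi$ is satisfiable by Lemma 12.

Hence the optimum is at most $k$ if $\phi$ is satisfiable, and at least $N$ if it is not. Take $N=k^{d}$ for a fixed integer $d>2/\varepsilon$ with $d\geq2$. The construction has polynomial size, and $N/k>n^{1-\varepsilon}$ for large $k$. ∎
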